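\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ps}[1]{\langle #1 \rangle}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EH}{\mathcal{E}_{\rm H}}
\newcommand{\eH}{e_{\rm H}}
\newcommand{\ENLS}{\mathcal{E}_{\rm nls}}
\newcommand{\eNLS}{e_{\rm nls}}
\newcommand{\MNLS}{\mathcal{M}_{\rm nls}}

\title[Hartree and NLS limits from the closest product state]
{The Hartree and nonlinear Schr\"odinger limits of Bose gases
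from the closest product state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Lewin, Nam and Rougerie which derive
the Hartree and nonlinear Schr\"odinger ground states from many-body quantum
mechanics, allowing for magnetic fields and attractive interactions. We test an
eigenvalue equation against the product state closest to the eigenvector, as in
the argmax method of Jeronimo, Wu and Xu, and control the one remainder term by
the diamagnetic inequality. The proof uses no de Finetti theorem, no
localization in Fock space and no count of eigenvalues. The resulting energy
estimates are stronger than the original ones and hold even without a trap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a Bose--Einstein condensate nearly all particles share one wave function $u$,
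and the energy of the gas is expected to be a nonlinear functional of $u$ alone.
To justify this for $N$ bosons in $\R^d$, one starts from the Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N h_j+\frac1{N-1}\sum_{1\le i<j\le N}w_N(x_i-x_j)
\end{equation}
on the symmetric tensor power $\gH^N$ of $\gH=L^2(\R^d)$, where
\[
h=-(\nabla+iA)^2+V,\qquad w_N(x)=N^{d\beta}w(N^\beta x),\qquad \beta\ge0 .
\]
The energy per particle of a product state $u^{\otimes N}$ is the Hartree
functional
\begin{equation}\label{eq:EH}
\EH[u]=\ps{u,hu}+\frac12\iint |u(x)|^2w_N(x-y)|u(y)|^2\,dx\,dy .
\end{equation}
For $\beta>0$ the interaction concentrates at the origin as $N\to\infty$, which
leads to the nonlinear Schr\"odinger (NLS) functional
\begin{equation}\label{eq:ENLS}
\ENLS[u]=\ps{u,hu}+\frac a2\int|u|^4,\qquad a=\int_{\R^d}w .
\end{equation}
The difficulty is to show that correlations cannot lower the energy appreciably.
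We recall the results closest to our subject, and refer to~\cite{Rou-review} for
a survey.
\begin{itemize}
\item For $\beta=0$, Hartree theory is derived in great generality
in~\cite{LNR-Hartree}, by a compactness argument which gives no rate.
\item For small $\beta>0$ (all $\beta>0$ if $d=1$), Lewin, Nam and
Rougerie~\cite{LNR} proved error bounds for the energy and the convergence of
ground states, under nearly optimal stability conditions on $w$. This was the
first derivation of the attractive NLS ground state in two dimensions.
\item Larger values of $\beta$ need further ideas. See~\cite{LNR-note,NR,JV} for
the attractive gas in two dimensions, and~\cite{LSY,LS,NRS} for the repulsive gas
in three dimensions at $\beta=1$, where $a$ has to be replaced by a multiple of
the scattering length.
\end{itemize}

This paper gives a simpler proof of the three main theorems of~\cite{LNR}. The
original argument cuts off the high one-body energies, localizes the state in
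Fock space, and applies the quantitative de Finetti theorem of~\cite{CKMR} in each
sector of fixed particle number. A semiclassical bound on the number of
eigenvalues of $h$ then controls the error. The later proofs
in~\cite{LNR-note,Rou-again,NR,JV} keep this structure, the last three with the
de Finetti theorem of Brand\~ao and Harrow~\cite{BH}. An elementary argument of
Lewin~\cite[Section~3]{Lewin} compares the energy with its Hartree approximation,
but it requires $A=0$, and its explicit rate requires $\widehat w\in L^1$.

Our starting point is the following. Let $\Psi$ be a ground state with energy $E$,
and choose $u$ to maximize the overlap $|\ps{\Psi,u^{\otimes N}}|$. However small
this overlap may be,
\[
E=\frac{\ps{\Psi,H_Nu^{\otimes N}}}{\ps{\Psi,u^{\otimes N}}} .
\]
The Hamiltonian moves at most two particles out of the state $u$. The term where
none is moved equals $N\EH[u]$. Because $u$ is a maximizer, the term where one is
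moved vanishes, and the term where two are moved gains a factor $1/N$. This last
term contains only the interaction. After a high energy cut-off, it is bounded by
means of $\int|w|$ and the free heat kernel. Neither the dimension of the low
energy space nor the number of particles in it plays any role.

The use of the maximal overlap is due to Jeronimo, Wu and
Xu~\cite{JWX-sphere,JWX}, who obtained from it the optimal de Finetti theorem in
finite dimension. Dimension-free estimates at all orders around the maximizer are
in Gay et al.~\cite[Theorem~9]{Gay}. Lemma~\ref{lem:product} below is a version of
their argument, and we prove it in full. Our contribution is to apply it directly
to a truncation of $H_N$ on the whole space $\gH^N$, and to estimate its remainder
by the diamagnetic inequality. From~\cite{LNR} we keep the spectral cut-off, with
the modified interaction $w_N-\eps|w_N|$, and the comparison of~\eqref{eq:EH}
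with~\eqref{eq:ENLS}. Both are reproved here. The states are identified by
perturbing the energy and using convexity, an idea used for Bose gases by Lieb and
Seiringer~\cite{LS}; see also~\cite{NRS}.

\section{Main results}

Throughout the paper $N\ge2$, the potentials are real, and
\begin{equation}\label{eq:assume}
w\in L^1\cap L^\infty\ \text{ is even},\qquad
A\in L^2_{\rm loc}(\R^d,\R^d),\qquad
V\in L^1_{\rm loc}\ \text{ is bounded below}.
\end{equation}
Adding a constant to $V$ shifts all energies per particle equally, so we take
$V\ge1$. The operator $h$ is defined by its quadratic form, and $\ps{u,hu}$ always
stands for this form. Scalar products are linear in the second variable. Constants
$C$ may depend on $d,A,V,w$, but not on $N$ or on the parameters $\eps$ and $L$
below.

\subsection{Comparison with Hartree theory}

Let $E(N)$ be the bottom of the spectrum of $H_N$ on $\gH^N$. For $0\le\eps\le1$,
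let $\EH^\eps$ be the functional~\eqref{eq:EH} with $w_N-\eps|w_N|$ in place of
$w_N$. We write $\eH$, $\eH^\eps$ and $\eNLS$ for the infima of $\EH$, $\EH^\eps$
and $\ENLS$ over normalized $u$ in the form domain of $h$.

\begin{theorem}[\textbf{Accuracy of the Hartree energy}]\label{thm:Hartree}\mbox{}\\
Assume~\eqref{eq:assume}. For all $d\ge1$, $\beta\ge0$ and $0<\eps\le1$,
\begin{equation}\label{eq:thm Hartree}
\eH\ge\frac{E(N)}N\ge\eH^\eps-\frac CN\left(\frac{N^{d\beta}}{\eps}\right)^{d/2}.
\end{equation}
If $d=1$, then also, for all $\beta\ge0$,
\begin{equation}\label{eq:thm 1D}
\eH\ge\frac{E(N)}N\ge\eH-CN^{-1/2}.
\end{equation}
\end{theorem}

\subsection{Comparison with NLS theory}

We use the notion of stability of~\cite{LNR}. For $d=1$ every $w$ is called
\emph{stable}. For $d=2$ we call $w$ stable if there is $0<\eta<1$ such that
\begin{equation}\label{eq:stable2}
\frac12\iint|u(x)|^2w(x-y)|u(y)|^2\,dx\,dy
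\ge-(1-\eta)\norm{u}_2^2\norm{\nabla u}_2^2\qquad\forall u\in H^1(\R^2),
\end{equation}
and for $d=3$ if
\begin{equation}\label{eq:stable3}
\iint|u(x)|^2w(x-y)|u(y)|^2\,dx\,dy\ge0\qquad\forall u\in L^2(\R^3).
\end{equation}
By scaling, each of these conditions passes unchanged from $w$ to $w_N$.

\begin{theorem}[\textbf{Accuracy of the NLS energy}]\label{thm:NLS}\mbox{}\\
Let $d\le3$. Assume~\eqref{eq:assume}, that $|x|w(x)\in L^1$ and that $w$ is
stable. Let $\beta>0$ be such that
\[
\alpha:=\begin{cases}
1/2&\text{if }d=1,\\
1/2-\beta&\text{if }d=2,\\
1-6\beta&\text{if }d=3
\end{cases}
\]
is positive. Then $\eNLS$ is finite and
\begin{equation}\label{eq:thm NLS}
\left|\frac{E(N)}N-\eNLS\right|\le CN^{-\beta}+CN^{-\alpha}.
\end{equation}
\end{theorem}

The trap is needed only for the convergence of states. We denote by
$\gamma_\Psi^{(n)}=\Tr_{n+1\to N}|\Psi\rangle\langle\Psi|$ the reduced density
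matrices of a normalized $\Psi\in\gH^N$, and by $\MNLS$ the set of normalized
minimizers of $\ENLS$.

\begin{theorem}[\textbf{Condensation on NLS minimizers}]\label{thm:states}\mbox{}\\
In the setting of Theorem~\ref{thm:NLS}, suppose also that $V(x)\to\infty$ as
$|x|\to\infty$. Let $\Psi_N\in\gH^N$ be ground states of $H_N$ or, more generally,
normalized vectors with $\ps{\Psi_N,H_N\Psi_N}=E(N)+o(N)$. Then there are a
subsequence and a Borel probability measure $\mu$ on $\MNLS$ such that
\begin{equation}\label{eq:thm states}
\gamma_{\Psi_N}^{(n)}\longrightarrow
\int_{\MNLS}|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\mu(u)
\end{equation}
in trace norm, for every $n\ge1$. If the minimizer $u_0$ is unique up to a phase,
the whole sequence converges to $|u_0^{\otimes n}\rangle\langle u_0^{\otimes n}|$.
\end{theorem}

\begin{remark}[Relation to the original statements]
These results contain Theorems~2.1, 2.4 and~2.5 of~\cite{LNR}. There it is assumed
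that $V(x)\ge c|x|^s-C$ with $c,s>0$. Put $m=1+d/2+d/s$.

Theorem~2.1 of~\cite{LNR} is~\eqref{eq:thm Hartree} with the larger power $m$ in
place of $d/2$, together with~\eqref{eq:thm 1D} with the smaller exponent
$1/(4+2/s)$ in place of $1/2$. Theorem~2.4 of~\cite{LNR} gives the upper bound
$\eNLS+CN^{-\beta}$, which is~\eqref{eq:upper} below, and the lower bound
in~\eqref{eq:thm NLS} with $\alpha$ replaced by
\[
\alpha'=\frac1{4+2/s}\quad(d=1),\qquad
\alpha'=\frac{1-dm\beta}{1+m}\quad(d=2,3),
\]
whenever $\alpha'>0$. For $d=3$ this exponent requires $w-\eta|w|$ to be stable for
some $\eta>0$; otherwise it is lowered by $3\beta$. Since $m>2$ for $d=2,3$, we have
$\alpha\ge\alpha'$ in every case where $\alpha'>0$. Theorem~2.5 of~\cite{LNR} is the
convergence of ground states in the same range of $\beta$.\hfill$\triangle$
\end{remark}

Section~\ref{sec:Hartree} contains the many-body estimates and proves
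Theorem~\ref{thm:Hartree}. The other two theorems are deduced in
Section~\ref{sec:NLS}. Apart from textbook analysis, we use only the diamagnetic
inequalities
\begin{equation}\label{eq:dia}
\norm{\,|f|\,}_{H^1}^2\le\ps{f,hf},\qquad |e^{-th}f|\le e^{t\Delta}|f|\quad(t>0).
\end{equation}
They hold for $A\in L^2_{\rm loc}$ and $1\le V\in L^1_{\rm loc}$, the first for $f$
in the form domain of $h$ and the second almost everywhere for $f\in L^2$;
see~\cite[Theorem~7.21]{LL} and~\cite{Simon}.

\section{Lower bounds by Hartree theory}\label{sec:Hartree}

\subsection{The closest product state}

For $G\in\gH^{\otimes k}$ we set
\[
\norm{G}_*=\sup\big\{|\ps{G,f_1\otimes\dots\otimes f_k}|:
\ \norm{f_1}=\dots=\norm{f_k}=1\big\}.
\]
For a bounded operator $B$ on $\gH^{\otimes k}$ we write
$B[u]=\ps{u^{\otimes k},Bu^{\otimes k}}$ and
\[
\kappa(B)=\sup\big\{|\ps{G,Bu^{\otimes k}}|:\ \norm{u}=1,\ \norm{G}_*\le1\big\}
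\in[0,\infty].
\]
Note that the one-body operator $B_1$ is absent from the error in the next lemma.

\begin{lemma}[\textbf{Lower bound by product states}]\label{lem:product}\mbox{}\\
Let $2\le n\le N$, and let $B_k$ be a bounded self-adjoint operator on
$\gH^{\otimes k}$ for $k=1,\dots,n$. For every normalized $\Psi\in\gH^N$,
\begin{equation}\label{eq:product}
\sum_{k=1}^n\Tr\big[B_k\gamma_\Psi^{(k)}\big]\ge
\inf_{\norm u=1}\sum_{k=1}^nB_k[u]-\frac{C_n}N\sum_{k=2}^n\kappa(B_k),
\end{equation}
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
By density it suffices to consider $\Psi$ in the symmetric power $\gK^N$ of a finite
dimensional subspace $\gK\subset\gH$. We may then assume that $\Psi$ minimizes the
left side of~\eqref{eq:product} on the unit sphere of $\gK^N$. If $E$ is the
minimum, the eigenvalue equation reads
\begin{equation}\label{eq:EL}
E\ps{\Psi,\Phi}=\sum_{k=1}^n\ps{\Psi,(B_k\otimes\1)\Phi}\qquad\forall\Phi\in\gK^N .
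\end{equation}
Choose a unit vector $u\in\gK$ maximizing $|\ps{\Psi,u^{\otimes N}}|$. The maximum is
positive, because product vectors span $\gK^N$. We now drop the normalization of
$\Psi$ and multiply it by a constant, so that
\begin{equation}\label{eq:max}
\ps{\Psi,u^{\otimes N}}=1,\qquad
|\ps{\Psi,f^{\otimes N}}|\le\norm f^N\quad\forall f\in\gH .
\end{equation}
The inequality extends from $\gK$ to $\gH$ since only the projection of $f$ on $\gK$
contributes. Define $\psi_k\in\gH^{\otimes k}$ by
$\ps{\psi_k,F}=\ps{\Psi,F\otimes u^{\otimes(N-k)}}$. Taking $\Phi=u^{\otimes N}$
in~\eqref{eq:EL} gives
\[
E=\sum_{k=1}^nB_k[u]+\sum_{k=1}^n\ps{\psi_k-u^{\otimes k},B_ku^{\otimes k}} .
\]
It is therefore enough to prove that
\begin{equation}\label{eq:claim}
\psi_1=u,\qquad\norm{\psi_k-u^{\otimes k}}_*\le C_n/N\quad(2\le k\le n).
\end{equation}

Let $g_1,\dots,g_j$ be unit vectors orthogonal to $u$, with $j\le n$.
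By~\eqref{eq:max}, the polynomial
\[
p(z_1,\dots,z_j)=\ps{\Psi,(u+z_1g_1+\dots+z_jg_j)^{\otimes N}}
\]
satisfies $p(0)=1$, and $|p|\le(1+j^2r^2)^{N/2}$ when all $|z_i|\le r$. As $\Psi$ is
symmetric, the coefficient of $z_1\cdots z_j$ in $p$ is
\[
N(N-1)\cdots(N-j+1)\,\ps{\psi_j,g_1\otimes\dots\otimes g_j}.
\]
For $j=1$ the bound $|p(z)|\le1+O(|z|^2)$ forces this coefficient to vanish, so
$\psi_1=u$. For $j\ge2$, Cauchy's estimate with $r=N^{-1/2}$ yields
\[
|\ps{\psi_j,g_1\otimes\dots\otimes g_j}|
\le\frac{e^{j^2/2}N^{j/2}}{N(N-1)\cdots(N-j+1)}\le\frac{C_n}{N}.
\]
Finally, given unit vectors $f_1,\dots,f_k$, split each into its components along
$u$ and orthogonal to $u$, and expand $\ps{\psi_k,f_1\otimes\dots\otimes f_k}$. The
term with no orthogonal component is
$\ps{u^{\otimes k},f_1\otimes\dots\otimes f_k}$. The terms with exactly one vanish,
and each of the others is at most $C_n/N$ in modulus. This proves~\eqref{eq:claim}.
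\end{proof}

\begin{remark}[Smooth interactions]
If $\widehat w\in L^1$, the lemma can be applied to $H_N$ itself. Its proof allows
$B_1=h$, by choosing $\gK$ inside the domain of $h$. Writing $w_N(x-y)$ as a
superposition of the products $e^{iq\cdot x}e^{-iq\cdot y}$ shows that
$\kappa(w_N)\le C\norm{\widehat{w_N}}_1$. Hence $E(N)/N\ge\eH-CN^{d\beta-1}$, which is
the estimate of~\cite[Section~3]{Lewin}, now with a magnetic field. We do not use
this below.\hfill$\triangle$
\end{remark}

\subsection{Truncating the interaction}

To treat a general $w$ we introduce an energy cut-off $L>0$. Let $W$ be the
multiplication by $w_N(x_1-x_2)$ on $\gH^{\otimes2}$, let $P=\1(h\le L)$ and
$\Pi=P\otimes P$, and define the bounded operators
\[
T=hP+\frac L2(1-P),\qquad U=\frac12\,\Pi\,(W-\eps|W|)\,\Pi .
\]
Writing $Pf=e^{-h/L}(e^{h/L}Pf)$ and using~\eqref{eq:dia}, we get
\begin{equation}\label{eq:P}
\norm{Pf}_\infty\le e\,\norm{e^{\Delta/L}}_{L^2\to L^\infty}\norm f_2
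\le CL^{d/4}\norm f_2 .
\end{equation}
The first half of the next lemma is a variant of~\cite[Lemma~3.6]{LNR}.

\begin{lemma}[\textbf{Truncated Hamiltonian}]\label{lem:truncate}\mbox{}\\
Let $0<\eps\le1$, and suppose that, as quadratic forms on $\gH^{\otimes2}$,
\begin{equation}\label{eq:L}
|W|\le\frac{\eps}{12}(h_1+h_2+L).
\end{equation}
Then every normalized $\Psi\in\gH^N$ satisfies
\begin{equation}\label{eq:truncate}
\frac{\ps{\Psi,H_N\Psi}}N\ge
\Tr\big[T\gamma_\Psi^{(1)}\big]+\Tr\big[U\gamma_\Psi^{(2)}\big].
\end{equation}
Moreover $\kappa(U)\le CL^{d/2}$.
\end{lemma}

\begin{proof}
Let $\Pi^\perp=1-\Pi$. We apply the pointwise inequality
\[
W|F+F'|^2\ge(W-\eps|W|)|F|^2-2\eps^{-1}|W||F'|^2
\]
to $F=\Pi\Phi$ and $F'=\Pi^\perp\Phi$. With~\eqref{eq:L} it gives
\[
W\ge2U-\tfrac16(h_1+h_2+L)\Pi^\perp
\ge2U-\tfrac12h_1(1-P_1)-\tfrac12h_2(1-P_2).
\]
The second step holds because $h_1$ and $h_2$ commute, and on the range of
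$\Pi^\perp$ the larger of the two exceeds $L$. Since $h-\frac12h(1-P)\ge T$, we obtain
$h_1+h_2+W\ge T_1+T_2+2U$. The expectation of half this inequality in
$\gamma^{(2)}_\Psi$ is~\eqref{eq:truncate}.

By duality, \eqref{eq:P} implies $\norm{Pf}_2\le CL^{d/4}\norm f_1$ for
$f\in L^1\cap L^2$. Thus, if $\norm G_*\le1$,
\[
|\ps{\Pi G,f\otimes g}|\le\norm{Pf}_2\norm{Pg}_2\le CL^{d/2}\norm f_1\norm g_1 .
\]
Taking for $f$ and $g$ the indicator functions of small cubes, we see that
$|\Pi G|\le CL^{d/2}$ almost everywhere on $\R^{2d}$. For a normalized $u$, Young's
inequality then gives
\[
|\ps{G,Uu^{\otimes2}}|\le CL^{d/2}\iint|Pu(x)|\,|w_N(x-y)|\,|Pu(y)|\,dx\,dy
\le CL^{d/2}\norm w_1 .\qedhere
\]
\end{proof}

\subsection{Choice of the cut-off: proof of Theorem~\ref{thm:Hartree}}

Product trial states give $E(N)/N\le\eH$. By~\eqref{eq:P}, the form domain of $h$
contains a bounded normalized function $\varphi$, so that
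\[
\eH^\eps\le\eH\le\ps{\varphi,h\varphi}+\norm w_1\norm\varphi_\infty^2\le C .
\]
If $d=1$, the inequality $\norm f_\infty^2\le\norm f_2\norm{\,|f|'\,}_2$ in the
variable $x_1$ and~\eqref{eq:dia} show that
\begin{equation}\label{eq:1D}
|W|\le\delta h_1+C/\delta\qquad\forall\delta>0 .
\end{equation}
In every dimension $|W|\le CN^{d\beta}$. Hence~\eqref{eq:L} holds for either of the
choices
\begin{equation}\label{eq:choice}
L=C_0N^{d\beta}\eps^{-1}\quad(d\ge1),\qquad L=C_0\eps^{-2}\quad(d=1),
\end{equation}
if $C_0$ is a large constant. We take $C_0$ so large that, in addition, $P\ne0$ and
$L/4\ge\eH+1$.

Consider the truncated functional $\cF[u]=T[u]+U[u]$. For a normalized $u$, write
$Pu=\sqrt\lambda\,v$, with $0\le\lambda\le1$ and $v$ a unit vector in the range of
$P$. Then
\[
\cF[u]=\lambda^2\EH^\eps[v]+(\lambda-\lambda^2)\ps{v,hv}+(1-\lambda)\frac L2
\ge\lambda^2\EH^\eps[v]+(1-\lambda^2)\frac L4 ,
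\]
and therefore
\begin{equation}\label{eq:F}
\cF[u]-\eH^\eps\ge\lambda^2\big(\EH^\eps[v]-\eH^\eps\big)+(1-\lambda^2)\ge0 .
\end{equation}
Lemma~\ref{lem:truncate} and Lemma~\ref{lem:product}, with $B_1=T$ and $B_2=U$, now
give
\begin{equation}\label{eq:main}
\frac{E(N)}N\ge\eH^\eps-C\,\frac{L^{d/2}}N .
\end{equation}
With the first choice in~\eqref{eq:choice}, this is~\eqref{eq:thm Hartree}.

If $d=1$, then $\EH^1\ge-C$ by~\eqref{eq:1D}. Since
$\EH^\eps=(1-\eps)\EH+\eps\EH^1$ and $\eH\le C$, it follows that
$\eH^\eps\ge\eH-C\eps$. The second choice in~\eqref{eq:choice}, with
$\eps=N^{-1/2}$, gives~\eqref{eq:thm 1D}.\qed

\section{Passage to the NLS functional}\label{sec:NLS}

In this section the assumptions of Theorem~\ref{thm:NLS} are in force.

\subsection{The energy: proof of Theorem~\ref{thm:NLS}}

The following lemma adapts~\cite[Lemma~4.1]{LNR} to the functional $\EH^\eps$.

\begin{lemma}[\textbf{Coercivity and comparison of the functionals}]
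\label{lem:one body}\mbox{}\\
There is a constant $0<c<1$ with the following property. Let $0\le\eps\le c$ if
$d\le2$, and $0\le\eps\le cN^{-\beta}$ if $d=3$. Then, for all normalized $u$ in the
form domain of $h$,
\begin{align}
\EH^\eps[u]&\ge c\,\ps{u,hu}-C,\label{eq:coercive}\\
\big|\EH^\eps[u]-\ENLS[u]\big|&\le C(\eps+N^{-\beta})\ps{u,hu}^2.\label{eq:compare}
\end{align}
The bound~\eqref{eq:coercive} also holds for $\ENLS$, and
\begin{equation}\label{eq:infima}
|\eH^\eps-\eNLS|\le C(\eps+N^{-\beta}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=|u|^2$, $K=\ps{u,hu}$ and $J=\int\rho\,(|w_N|*\rho)$, so that
$\EH^\eps[u]=\EH[u]-\eps J/2$. By~\eqref{eq:dia} we may apply the Sobolev
inequalities to $|u|$, whose squared $H^1$ norm is at most $K$.

For $d=1$, \eqref{eq:coercive} follows from~\eqref{eq:1D} with $\delta=1/2$. For
$d=2$, stability gives $\EH[u]\ge\eta K$, while $J\le\norm w_1\norm u_4^4\le CK$ by the
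Gagliardo--Nirenberg inequality. For $d=3$, stability gives $\EH[u]\ge K$, while
$J\le\norm{w_N}_{3/2}\norm\rho_3\le CN^\beta K$. This proves~\eqref{eq:coercive} for
$c$ small enough.

For $d\le3$ we have $J\le\norm w_1\norm u_4^4\le CK^2$ and
\begin{align*}
2\big|\EH[u]-\ENLS[u]\big|
&=\left|\iint w(z)\rho(x)\big(\rho(x-N^{-\beta}z)-\rho(x)\big)\,dx\,dz\right|\\
&\le N^{-\beta}\norm\rho_3\norm{\nabla\rho}_{3/2}\int|z|\,|w(z)|\,dz .
\end{align*}
Since $\norm\rho_3\norm{\nabla\rho}_{3/2}\le2\norm u_6^3\norm{\nabla|u|}_2\le CK^2$,
we obtain~\eqref{eq:compare}. Taking $\eps=0$ and $N\to\infty$ at fixed $u$
transfers~\eqref{eq:coercive} to $\ENLS$. Both infima in~\eqref{eq:infima} are
bounded above, so both may be restricted to a fixed set $\{K\le C\}$, on
which~\eqref{eq:compare} gives the result.
\end{proof}

With $\eps=0$, \eqref{eq:infima} gives the upper bound
\begin{equation}\label{eq:upper}
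\frac{E(N)}N\le\eH\le\eNLS+CN^{-\beta}.
\end{equation}
For the lower bound we take
\begin{equation}\label{eq:eps}
\eps=cN^{-\alpha}\quad(d=1,2),\qquad\eps=cN^{-\beta}\quad(d=3),
\end{equation}
with the second choice of $L$ in~\eqref{eq:choice} if $d=1$, and the first otherwise.
In each case $L^{d/2}/N\le CN^{-\alpha}$. The estimates~\eqref{eq:main}
and~\eqref{eq:infima} then prove~\eqref{eq:thm NLS}.\qed

\subsection{The states: proof of Theorem~\ref{thm:states}}

We keep these values of $\eps$ and $L$. Thus $\eps\to0$ and $L^{d/2}/N\to0$, and both
$\eH^\eps$ and $\ps{\Psi_N,H_N\Psi_N}/N$ tend to $\eNLS$. We abbreviate
$\gamma_N^{(n)}=\gamma_{\Psi_N}^{(n)}$. By taking partial traces, it is enough to
prove~\eqref{eq:thm states} for $n\ge3$.

\medskip
\noindent\textbf{Step 1, minimizing sequences.}
Let $(v_j)$ be a minimizing sequence for $\ENLS$. By Lemma~\ref{lem:one body},
$\ps{v_j,hv_j}$ is bounded. Hence $(|v_j|)$ is bounded in $H^1$ and, because
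$V\to\infty$, precompact in $L^2$. Also $\nabla v_j=(\nabla+iA)v_j-iAv_j$ is bounded
in $L^1_{\rm loc}$. By Rellich's theorem a subsequence of $(v_j)$ converges almost
everywhere, and therefore in $L^2$. Being bounded in $L^6$, it converges in $L^4$ as
well. As the form of $h$ is lower semicontinuous, the limit is a minimizer. So
$\MNLS$ is a non-empty compact subset of $L^2$, and the $L^2$ distance from any
minimizing sequence to $\MNLS$ tends to zero.

\medskip
\noindent\textbf{Step 2, perturbing the energy.}
We claim that every compact self-adjoint operator $B$ on $\gH^{\otimes n}$ satisfies
\begin{equation}\label{eq:B}
\liminf_{N\to\infty}\Tr\big[B\gamma_N^{(n)}\big]\ge\min_{u\in\MNLS}B[u].
\end{equation}
Both sides are continuous in $B$ for the operator norm. We may thus suppose that $B$
is a finite sum of operators
$|f_1\otimes\dots\otimes f_n\rangle\langle g_1\otimes\dots\otimes g_n|$, in which case
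$\kappa(B)<\infty$.

Combine Lemma~\ref{lem:truncate} with Lemma~\ref{lem:product}, taking $B_1=T$,
$B_2=U$, $B_n=tB$ and the other $B_k$ equal to zero. We find positive numbers
$\delta_N\to0$ such that, for all $0<t\le1$,
\[
\inf_{\norm u=1}\big(\cF[u]-\eH^\eps+tB[u]\big)
<t\Tr\big[B\gamma_N^{(n)}\big]+\delta_N .
\]
For large $N$ take $t=\sqrt{\delta_N}$, and let $u_N$ be a unit vector for which the
inequality holds. Since $\cF\ge\eH^\eps$ and $B$ is bounded,
\begin{equation}\label{eq:uN}
B[u_N]\le\Tr\big[B\gamma_N^{(n)}\big]+\sqrt{\delta_N}
\qquad\text{and}\qquad\cF[u_N]-\eH^\eps\to0 .
\end{equation}
Write $Pu_N=\sqrt{\lambda_N}\,v_N$ as before. By~\eqref{eq:F}, $\lambda_N\to1$ and
$\EH^\eps[v_N]-\eH^\eps\to0$. The first fact gives $\norm{u_N-v_N}\to0$. The second,
with Lemma~\ref{lem:one body}, shows that $(v_N)$ is a minimizing sequence for
$\ENLS$. By Step~1 the distance from $u_N$ to $\MNLS$ tends to zero, and~\eqref{eq:B}
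follows from~\eqref{eq:uN}.

\medskip
\noindent\textbf{Step 3, the limiting measure.}
Choose a subsequence along which $\gamma_N^{(n)}$ has a weak-$*$ limit $\gamma^{(n)}$
in the trace class, for every $n$. The set $\mathcal P$ of Borel probability measures
on $\MNLS$ is convex and weakly compact. Its image under the map
\[
\Gamma_n(\mu)=\int_{\MNLS}|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\mu(u)
\]
is therefore convex and weak-$*$ compact. By~\eqref{eq:B}, no compact self-adjoint
operator strictly separates $\gamma^{(n)}$ from this image. The Hahn--Banach theorem
shows that the closed set
\[
\mathcal P_n=\big\{\mu\in\mathcal P:\ \Gamma_n(\mu)=\gamma^{(n)}\big\}
\]
is not empty.

In particular $\Tr\gamma^{(n)}=1$. It follows that $\gamma_N^{(n)}\to\gamma^{(n)}$ in
trace norm, because $\Tr|\gamma-R\gamma R|\le2(1-\Tr[R\gamma])^{1/2}$ for every
density matrix $\gamma$ and every orthogonal projection $R$ of finite rank. Partial
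traces then pass to the limit, so that $\mathcal P_{n+1}\subset\mathcal P_n$. By
compactness some $\mu$ lies in all the $\mathcal P_n$, which
proves~\eqref{eq:thm states}. If the minimizer is unique up to a phase, then
$\Gamma_n(\mu)$ does not depend on $\mu$. Since the argument applies to any
subsequence, the whole sequence converges.\qed

\begin{thebibliography}{99}

\bibitem{BH} F.~G.~S.~L. Brand\~ao and A.~W. Harrow,
\emph{Quantum de Finetti theorems under local measurements with applications},
Comm. Math. Phys. 353 (2017), 469--506.

\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison and R. Renner,
\emph{One-and-a-half quantum de Finetti theorems},
Comm. Math. Phys. 273 (2007), 473--498.

\bibitem{Gay} W. Gay, F.~G. Jeronimo, L. Liu, I. Leigh, P. Wu and H. Xu,
\emph{PureSuperQMA(exp) = BellPureSymQMA(poly) = QMA via dimension-free bosonic
argmax}, arXiv:2609.11854 (2026).

\bibitem{JWX-sphere} F.~G. Jeronimo, P. Wu and H. Xu,
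\emph{An argmax principle for sum-of-squares relaxations on the sphere},
arXiv:2608.02594 (2026).

\bibitem{JWX} F.~G. Jeronimo, P. Wu and H. Xu,
\emph{Optimal quantum de Finetti theorems via argmax rounding},
arXiv:2608.02590 (2026).

\bibitem{JV} L. Junge and F.~L.~A. Visconti,
\emph{Derivation of Hartree theory for two-dimensional attractive Bose gases in
almost Gross--Pitaevskii regime}, arXiv:2410.23150 (2024).

\bibitem{Lewin} M. Lewin,
\emph{Mean-field limit of Bose systems: rigorous results},
Proceedings of the International Congress of Mathematical Physics (2015),
arXiv:1510.04407.

\bibitem{LNR-Hartree} M. Lewin, P.~T. Nam and N. Rougerie,
\emph{Derivation of Hartree's theory for generic mean-field Bose systems},
Adv. Math. 254 (2014), 570--621.

\bibitem{LNR} M. Lewin, P.~T. Nam and N. Rougerie,
\emph{The mean-field approximation and the non-linear Schr\"odinger functional for
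trapped Bose gases}, Trans. Amer. Math. Soc. 368 (2016), 6131--6157.

\bibitem{LNR-note} M. Lewin, P.~T. Nam and N. Rougerie,
\emph{A note on 2D focusing many-boson systems},
Proc. Amer. Math. Soc. 145 (2017), 2441--2454.

\bibitem{LL} E.~H. Lieb and M. Loss,
\emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{LS} E.~H. Lieb and R. Seiringer,
\emph{Derivation of the Gross--Pitaevskii equation for rotating Bose gases},
Comm. Math. Phys. 264 (2006), 505--537.

\bibitem{LSY} E.~H. Lieb, R. Seiringer and J. Yngvason,
\emph{Bosons in a trap: a rigorous derivation of the Gross--Pitaevskii energy
functional}, Phys. Rev. A 61 (2000), 043602.

\bibitem{NR} P.~T. Nam and N. Rougerie,
\emph{Improved stability for 2D attractive Bose gases},
J. Math. Phys. 61 (2020), 021901.

\bibitem{NRS} P.~T. Nam, N. Rougerie and R. Seiringer,
\emph{Ground states of large bosonic systems: the Gross--Pitaevskii limit revisited},
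Anal. PDE 9 (2016), 459--485.

\bibitem{Rou-again} N. Rougerie,
\emph{Non linear Schr\"odinger limit of bosonic ground states, again},
arXiv:1901.09561 (2019).

\bibitem{Rou-review} N. Rougerie,
\emph{Scaling limits of bosonic ground states, from many-body to nonlinear
Schr\"odinger}, EMS Surv. Math. Sci. 7 (2020), 253--408.

\bibitem{Simon} B. Simon,
\emph{Maximal and minimal Schr\"odinger forms},
J. Operator Theory 1 (1979), 37--47.

\end{thebibliography}

\end{document}
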